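\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bd}{|\partial\phi|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Index theory of uniform pseudodifferential operators on manifolds with boundary}
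\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the index theorem of Roe and Engel for amenable manifolds of bounded geometry to manifolds with a non-compact boundary, and we identify the $\eta$-invariant which appears. This answers a question of Engel. Neither a group action nor a spectral gap is assumed.

The extension follows from a local index formula for uniform boundary value problems, which needs no amenability and covers local as well as spectral boundary conditions.

For spectral conditions the resulting Atiyah--Patodi--Singer formula holds at all but countably many cuts of the spectrum. We show by an example that exceptional cuts occur, and that at such a cut there need not be any formula in terms of the principal symbol and the boundary data.
\end{abstract}

\tableofcontents

\section{Introduction}

We start from the following index theorem, which is due to Roe for Dirac operators and to Engel in general.

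\begin{thm*}[{\cite[Theorem 8.2]{Roe}, \cite[Section 5.5]{En1}, \cite{En2}}]
Let $M$ be an oriented manifold of bounded geometry without boundary, and let $\theta$ be the mean defined by a F{\o}lner sequence and a free ultrafilter. Let $P$ be an elliptic uniform pseudodifferential operator of positive order and $\D=\left(\begin{smallmatrix}0&P^*\\P&0\end{smallmatrix}\right)$. Then for every even Schwartz function $f$ with $f(0)=1$,
\[\theta(\str f(\D))=\theta(\ind(P)).\]
\end{thm*}

Here $\str f(\D)$ is the pointwise supertrace of the integral kernel and $\ind(P)$ is the Atiyah--Singer integrand. Engel deduces this from a local index theorem, which also requires the boundary to be empty. He asks in \cite[Section 6.4]{En1} whether there is a version for manifolds with boundary, and what its $\eta$-invariant should be. This article answers that question.

Let $M$ now have a boundary $Y$. We consider elliptic uniform pseudodifferential operators $P$ of order one which, up to a smoothing operator $P_{-\infty}$, are differential near $Y$. Over $Y$ they have the principal symbol of $\partial_t+A$, where $A$ is any symmetric, elliptic differential operator on $Y$. We impose an elliptic boundary condition $\Pi(u|_Y)=0$. The main example is the spectral projection $\Pi_\lambda=1_{[\lambda,\infty)}(A)$, and it shows the difficulty. If $\lambda$ lies in the spectrum, then $\Pi_\lambda$ need not be quasilocal, and $f(\D)$ leaves the algebra on which $\theta$ is a trace.

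Our local index formula therefore assumes no locality of $\Pi$ or $P_{-\infty}$, and records their non-locality in an error term.

\begin{thm*}[Theorem \ref{thm:local}]
There is a bounded function $\xi(A,\Pi)$ on $Y$, constructed from the boundary data alone, such that for all cut-off functions $\phi$
\[\Big|\int_M\phi\,\str f(\D)-\int_M\phi\,\ind(P)+\int_Y\phi\,\xi(A,\Pi)\Big|\le C\big(\bd+\|[P_{-\infty},\phi]\|_1+\|[\Pi,\phi]\|_*\big).\]
\end{thm*}

Here $\bd$ is the volume of the $1$-neighbourhood of $\supp d\phi$, and $\|\cdot\|_*$ is a weighted trace norm. If $A$ is a Dirac operator, then $\xi(A,\Pi_0)$ is the pointwise density of $\frac12(\eta+h)$. So for compact $M$ and $\phi=1$ we get the formula of Atiyah, Patodi and Singer \cite{APS}. For local boundary conditions, and for cuts in a spectral gap, we get an identity in uniformly finite homology (Corollary \ref{cor:uf}).

On amenable manifolds we define real numbers $\eta_\theta(A)$ and $h_\theta(A)$. For a Dirac operator $A$ they are
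\[\eta_\theta(A)=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\,\theta(Ae^{-sA^2})\,ds,\qquad h_\theta(A)=\lim_{s\to\infty}\theta(e^{-sA^2}).\]

\begin{thm*}[Theorem \ref{thm:global}]
Let $M$ be amenable and $P_{-\infty}$ quasilocal. Let $\Pi$ be a uniform pseudodifferential operator, or let $\Pi=\Pi_\lambda$ with $\lambda$ outside a certain countable set. Then $\ind_\theta(P,\Pi):=\theta(\str f(\D))$ does not depend on $f$, and
\[\ind_\theta(P,\Pi)=\theta(\ind(P))-\theta(\xi(A,\Pi)).\]
Taking the limit through such $\lambda$, we have for every $A$
\[\lim_{\lambda\uparrow0}\ind_\theta(P,\Pi_\lambda)=\theta(\ind(P))-\frac{\eta_\theta(A)+h_\theta(A)}2.\]
\end{thm*}

A cut is excluded only if the integrated density of states of $A$ jumps on both sides of it. One would like to have the formula at every cut, as on compact manifolds and their coverings. This is false.

\begin{thm*}[Theorem \ref{thm:counter}]
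On $\R^2\times[0,1]$ there is a Dirac operator $D$ with the following property. For every real $c$ with $|c|<1/2\pi$ some zeroth order perturbation of $D$, supported away from the boundary, satisfies under the boundary condition $\Pi_0$
\[\lim_{s\to0}\theta(\str e^{-s\D^2})=0\qquad\text{and}\qquad\lim_{s\to\infty}\theta(\str e^{-s\D^2})=c.\]
\end{thm*}

Let us compare this with earlier work. The closest result is Ramachandran's theorem \cite{Ra} for Dirac operators on Galois coverings and measured foliations, which involves the $\eta$-invariant of Cheeger and Gromov \cite{CG}. Schick \cite{Sch1} treated local boundary conditions on coverings. In those settings there is a normal trace whose domain contains the spectral projections of bounded intervals, and no cut is exceptional. Fox--Haskell \cite{FH} and Braverman--Shi \cite{BS} study non-compact boundaries for operators made Fredholm by a potential. In the uniform setting Lyko \cite{Ly} constructs $K$-homology classes of boundary value problems, and proves a $K$-theoretic delocalized index theorem when the boundary has uniformly positive scalar curvature. The idea of allowing an error of the size of the frontier of a region comes from Block--Weinberger \cite{BW} and Whyte \cite{Wh1,Wh2}. For $Y=\emptyset$ our local formula is a heat kernel form of the top degree part of Engel's local theorem. We claim no novelty for this case, but we prove it because we need it in this form.

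The proof has three parts. A commutator formula for the resolvent lets us deform $P$ to an operator which is a product near $Y$. For such operators the boundary condition enters only through the value of a parametrix at the corner $Y\times Y$, and the trace of this value can be computed up to a commutator with $\Pi$. What remains is independent of $\Pi$. We compute it for Dirac operators by the heat equation, and reduce the general case to them by gluing and, following Engel, by a uniform Thom isomorphism.

\section{Uniform boundary value problems on manifolds of bounded geometry}

\subsection{Bounded geometry and smoothing operators}

Let $M$ be an oriented Riemannian manifold of dimension $m\ge2$. Its boundary $Y$, which may be empty, has a collar isometric to $Y\times[0,\ell]$, with coordinate $t$. We assume that $\hat M=M\cup Y\times(-\infty,0]$ has bounded geometry, and we shrink $\ell$ when necessary. Vector bundles are Hermitian, carry connections of bounded geometry, and are pulled back from $Y$ over the collar. For Sobolev spaces, quasilocal operators and the uniform calculus we refer to \cite[Section 2]{En1}. Quasilocality is always required of the adjoint as well. We write $\gamma$ for restriction to $Y$, $\|W\|_{0,k}$ for the norm of $W\colon L^2\to H^k$, and $\|W\|_1$ for the trace norm.

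An operator on $\hat M$ or $Y$ has \emph{order $d$} if it is bounded $H^k\to H^{k-d}$ for all $k$, and it is \emph{smoothing} if it has every order. No off-diagonal decay is required. An operator $W$ on $M$ is \emph{smoothing} if $W$ and $W^*$ are bounded $L^2\to H^k$ for all $k$. Equivalently, it is the compression to $M$ of a smoothing operator on $\hat M$: take $eWe^*$ for a Seeley extension operator $e$, and interpolate. We write $\equiv$ for equality modulo smoothing operators.

A smoothing operator has a $C_b^\infty$-kernel $k_W$. We denote the function $x\mapsto\tr k_W(x,x)$ by $\tr W$ and the operator trace by $\Tr$; their graded versions are $\str$ and $\Str$. The singular values of the Sobolev embeddings give, uniformly for all unit balls $B$,
\begin{equation}\label{eq:trace}
\|1_BW\|_1\le C\|W\|_{0,m+1}\ \text{ on }M,\qquad\|1_BW\|_1\le C\|W\|_{0,m}\ \text{ on }Y.
\end{equation}

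\begin{defn}[Cut-off functions]
A \emph{cut-off function} is a function $\phi\in C_c^\infty(M;[0,1])$ which is independent of $t$ on the collar. We set
\[|\phi|=\vol B_1(\supp\phi),\qquad\bd=\vol B_1(\supp d\phi).\]
Cut-off functions always range over an arbitrary but fixed bounded subset of $C_b^\infty(M)$. All constants, including those in $O(\cdot)$, are uniform over this subset.
\end{defn}

Let $(\rho_j)$ be a uniform partition of unity which is independent of $t$ on the collar. The finite sums $\phi_S=\sum_{j\in S}\rho_j$ form such a subset.

\subsection{Definition of uniform boundary value problems}

Let $E^\pm$ be bundles which are both identified over the collar with a bundle $E_Y$. Let $A$ be a symmetric, uniformly elliptic differential operator of order one on $E_Y$, with $C_b^\infty$-coefficients and principal symbol $a$. It is self-adjoint on $H^1$, and the powers of $\Lambda=(1+A^2)^{1/2}$ define the Sobolev norms. We put $\Pi_\lambda=1_{[\lambda,\infty)}(A)$ and
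\[g(x)=\frac12+\frac1{2\sqrt\pi}\int_0^1s^{-1/2}xe^{-sx^2}ds.\]
Then $g(-x)=1-g(x)$ and $g(A)\equiv\Pi_\lambda$ for all $\lambda$.

\begin{defn}\label{defn:bvp}
A \emph{uniform boundary value problem} $(P,\Pi)$ consists of the following.
\begin{itemize}
\item An operator $P=P_0+P_{-\infty}$ from $E^+$ to $E^-$. Here $P_{-\infty}$ is smoothing, and $P_0$ is an elliptic uniform pseudodifferential operator of order one and finite propagation. On the collar $P_0$ is differential, that is, $\chi P_0$ and $P_0\chi$ are differential operators if $\chi$ is supported there. Over $Y$ its principal symbol is the symbol $i\nu+a(\zeta)$ of $\partial_t+A$.
\item An orthogonal projection $\Pi$ of order zero on $L^2(E_Y)$ which is \emph{elliptic} in the following sense. There is an operator $T=1_{[1,\infty)}(A)\,T\,1_{(-\infty,-1]}(A)$ of order zero such that $X:=g(A)+T$ satisfies
\[\Pi(1-X)\equiv0\qquad\text{and}\qquad X(1-\Pi)\equiv0.\]
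\end{itemize}
We say that $P$ is of \emph{product type} if $P_{-\infty}=0$ and $P=\partial_t+A$ on the collar.
\end{defn}

Modulo smoothing operators, $\ker\Pi$ is thus a graph over the negative spectral subspace. This follows the description of elliptic boundary conditions by B\"ar and Ballmann \cite{BB}.

\begin{examples}
Every $\Pi_\lambda$ is elliptic, with $T=0$.

Suppose that $F=\Pi\Pi_0+(1-\Pi)(1-\Pi_0)$ has an inverse $F'$ of order zero modulo smoothing operators. Since $F\Pi_0=\Pi\Pi_0=\Pi F$, we may take $T=1_{[1,\infty)}(A)F'\Pi\,1_{(-\infty,-1]}(A)$. This covers uniform pseudodifferential projections, in particular local ones, which satisfy the Shapiro--Lopatinskii condition uniformly. Indeed, modulo smoothing operators $\Pi_0$ is a function of $A$ of small propagation. It is therefore a uniform pseudodifferential operator, by Seeley's theorem \cite{Se} applied in charts, and the condition says that $F$ is elliptic.
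\end{examples}

\begin{rem}
The product metric is only a background. On a manifold with boundary and of bounded geometry \cite{Sch2} we may replace the metric by a product on a normal collar, trivialize the bundles along normal geodesics, and multiply sections by the square root of the ratio of the volume forms. This changes neither the symbol over $Y$ nor the trace densities. Only the form $\ind(P)$ below has to be computed from the product data.
\end{rem}

Let $\D=\left(\begin{smallmatrix}0&P^*\\P&0\end{smallmatrix}\right)$, $\mathbf\Pi=\Pi\oplus(1-\Pi)$ and $c=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $u,w\in H^1$ we have Green's formula
\begin{equation}\label{eq:green}
\langle\D u,w\rangle-\langle u,\D w\rangle=\langle c\gamma u,\gamma w\rangle.
\end{equation}
We give $\D$ the domain $\{u\in H^1:\mathbf\Pi\gamma u=0\}$. It is symmetric there because $c\mathbf\Pi=(1-\mathbf\Pi)c$. With $\|S\|_*=\|S\Lambda^{-m}\|_1$, our error term is
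\[\E(\phi)=\bd+\|[P_{-\infty},\phi]\|_1+\|[\Pi,\phi]\|_*.\]

\begin{lem}\label{lem:comm}
\begin{enumerate}
\item We have $\|[P_0,\phi]W\|_1\le C\bd\,\|W\|_{0,m+1}$, and the same for $P_0^*$. Likewise $\|[S,\phi]W\|_1\le C\bd\,\|W\|_{0,m}$ for a uniform pseudodifferential operator $S$ on $Y$ of order at most one and finite propagation.
\item If $h'$ is a Schwartz function, then $\|[h(A),\phi]\|_*\le C\|\widehat{h'}\|_{L^1}\bd$.
\end{enumerate}
\end{lem}

\begin{proof}
The commutators in (1) are uniformly bounded on $L^2$. They are supported within a fixed distance of $\supp d\phi$, hence in a union of $O(\bd)$ unit balls, and \eqref{eq:trace} applies. For (2) use Fourier inversion, the formula $[e^{isA},\phi]=i\int_0^se^{iuA}[A,\phi]e^{i(s-u)A}du$, and (1) with $W=e^{i(s-u)A}\Lambda^{-m}$.
\end{proof}

\subsection{Parametrices and elliptic regularity}

Let $P$ be of product type, and extend it by $\partial_t+A$ to an operator $\hat P$ on $\hat M$. Modulo smoothing operators $\hat P$ has a unique inverse $\hat Q$ of order $-1$, which may be chosen pseudodifferential with small propagation \cite[Section 2.5]{En1}. By a \emph{parametrix} of $P$ we mean the compression $Q$ to $M$ of any such inverse. Since $P$ is differential near $Y$, the operators $1-PQ$ and $1-P^*Q^*$ are compressions of smoothing operators.

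Near $Y$ we use the model of \cite[Section 2]{APS}. Let $\psi\in C_c^\infty(-\ell/4,\ell/4)$ be real, even and equal to $1$ near $0$. Let $Q_c$ be convolution in $t$ with
\[q(t)=\psi(t)e^{-tA}\Pi_0\quad(t>0),\qquad q(t)=-\psi(t)e^{-tA}(1-\Pi_0)\quad(t<0).\]
It inverts $\partial_t+A$ modulo smoothing operators. Hence $\hat Q\chi\equiv\hat Q\hat PQ_c\chi\equiv Q_c\chi$, and likewise $\chi\hat Q\equiv\chi Q_c$, for $\chi(t)\in C_b^\infty$ supported in $t<\ell/2$. This has three consequences.

Firstly, $Q$ and $Q^*$ are bounded $H^k(M)\to H^{k+1}(M)$ for $k\ge0$. For $Q_c$ the spectral theorem controls the tangential derivatives, and the equation on $t>0$ controls the normal ones.

Secondly, put $\K w=\psi(t)e^{-t|A|}w$. Up to boundary values of smoothing operators,
\begin{equation}\label{eq:bv}
\gamma Q=-(1-\Pi_0)\K^*,\qquad\gamma Q^*=\Pi_0\K^*.
\end{equation}

Thirdly, for small $t,t'$ the operator-valued kernel $Q(t,t')$ differs from $q(t-t')$ by a smooth family of smoothing operators on $Y$. So the \emph{corner value} $X_Q$ exists as a strong limit, and
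\begin{equation}\label{eq:corner}
X_Q:=\lim_{t\downarrow0}Q(t,0)\equiv g(A),\qquad\lim_{t'\downarrow0}Q(0,t')=X_Q-1.
\end{equation}

We also need $S_T=\K T\K^*$, which has the kernel $\psi(t)\psi(t')e^{-tA}Te^{t'A}$. By the spectral theorem $\K$ and $\K^*$ each gain half a derivative, so $S_T$ and $S_T^*$ gain one. The operators $PS_T$ and $P^*S_T^*$ are smoothing, because only the terms containing $\psi'$ survive.

\begin{prop}[Elliptic regularity]\label{prop:reg}
For every uniform boundary value problem $\D$ is self-adjoint, and $(\D\pm i)^{-1}$ is bounded $H^k\to H^{k+1}$ for all $k\ge0$. In particular $f(\D)$ is smoothing for every Schwartz function $f$.
\end{prop}

\begin{proof}
Let first $P$ be of product type. By \eqref{eq:bv} the boundary values of $Q+S_T$ and of its adjoint are $-(1-X)\K^*$ and $X^*\K^*$, up to those of smoothing operators. As $\Pi$ is elliptic, $Q_1=(1-\K\Pi\gamma)(Q+S_T)$ satisfies $Q_1\equiv Q+S_T$. It maps $L^2$ into the domain of $P$, and $R_1=1-PQ_1$ is smoothing.

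Let $v$ lie in the domain of the Hilbert space adjoint of $P$, with image $v'$. Testing against the range of $Q_1$ gives $v=Q_1^*v'+R_1^*v\in H^1$. Green's formula then shows $v'=P^*v$ and $(1-\Pi)\gamma v=0$. The same argument applies with $P$ and $P^*$ interchanged. So $\D$ is self-adjoint, and for $(u,v)$ in its domain
\begin{equation}\label{eq:rep}
u=Q_2Pu+R_2u,\qquad v=Q_1^*P^*v+R_1^*v,
\end{equation}
with $Q_2\equiv Q+S_T$ and $R_2\equiv0$. The mapping property follows by induction on $k$.

In general we fix a small $\delta>0$ and consider
\begin{equation}\label{eq:path}
P^{(r)}=P-rP_{-\infty}-r\psi(t/\delta)(P_0-\partial_t-A),\qquad0\le r\le1.
\end{equation}
These operators are uniformly elliptic, and $P^{(1)}$ is of product type. For $u\in H^{k+1}$ with $\mathbf\Pi\gamma u=0$ we have, uniformly in $r$,
\[\|u\|_{H^{k+1}}\le C_k(\|\D_ru\|_{H^k}+\|u\|_{H^k}).\]
To see this, split $u$ by a function of $t$ supported in a very thin collar. There the leading coefficients of $\D_r-\D_1$ are $O(t)$ and can be absorbed into the estimate for $\D_1$. Elsewhere we use the interior estimate. By symmetry $\|u\|_{L^2}\le\|(\D_r\pm i)u\|_{L^2}$, and so by induction $\|u\|_{H^{k+1}}\le C_k\|(\D_r\pm i)u\|_{H^k}$. Since $\D_1\pm i$ maps these $u$ onto $H^k$, the continuity method shows that $\D_0\pm i$ does too.
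\end{proof}

\section{Homotopy invariance}

In this section we prove the McKean--Singer formula and homotopy invariance, both up to $O(\E(\phi))$. We will once need them for an operator which is not pseudodifferential, so we isolate what is used.

Put $n=m+3$. We call an odd operator $\D$ \emph{regular} if it is bounded $H^{k+1}\to H^k$ for $k\ge0$, satisfies \eqref{eq:green}, is self-adjoint on $\{u\in H^1:\mathbf\Pi\gamma u=0\}$, and
\[\|(\D\pm i)^{-1}u\|_{H^{k+1}}\le C\|u\|_{H^k}\ \ (0\le k\le2n),\qquad\|[\D,\phi]W\|_1\le C\E(\phi)\|W\|_{0,m+1}.\]
Uniform boundary value problems are regular by Lemma \ref{lem:comm} and Proposition \ref{prop:reg}. We write $U=(1+\D^2)^{-1}$ and $J=\D U$.

\begin{lem}\label{lem:cyc}
If $\D$ is regular, then up to $O(\E(\phi)\|W\|_{0,m+1})$ we have
\[\Str(\phi UW)=\Str(\phi WU)\qquad\text{and}\qquad\Str(\phi JW)=-\Str(\phi WJ).\]
\end{lem}

\begin{proof}
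Let $G=(\D\pm i)^{-1}$. Green's formula, applied to $\phi Gu$ and $G^*w$, gives
\[[\phi,G]=G[\D,\phi]G-(\gamma G^*)^*c\,[\mathbf\Pi,\phi]\,\gamma G.\]
As $\|\Lambda^m\gamma GW\|\le C\|W\|_{0,m+1}$, it follows that $\|[\phi,G]W\|_1\le C\E(\phi)\|W\|_{0,m+1}$. This bounds $\Tr(\phi GW)-\Tr(\phi WG)$. Finally, the even operator $U$ and the odd operator $J$ are linear combinations of the two resolvents.
\end{proof}

\begin{prop}\label{prop:hom}
Let $(\D_r)_{r\in[0,1]}$ be regular, with the same $\Pi$ and uniform constants. Assume that $r\mapsto\D_r$ is $C^1$ in the norms $H^{k+1}\to H^k$, or that $Y=\emptyset$ and it is $C^1$ as a path of operators of order two. Then up to $O(\E(\phi))$ the number $\Str(\phi f(\D_r))$ depends neither on $r$ nor on the even Schwartz function $f$ with $f(0)=1$.
\end{prop}

\begin{proof}
We write $\approx$ for equality up to $O(\E(\phi))$. We have $f(\D)-U^n=Jw(\D)$ for a smooth odd function $w(x)=O(|x|^{1-2n})$. By Lemma \ref{lem:cyc}, $\Str(\phi Jw(\D))\approx-\Str(\phi Jw(\D))$. Hence $\Str(\phi f(\D))\approx\Str(\phi U^n)$.

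The resolvent identity gives
\[U_r-U_{r'}=-J_r(\D_r-\D_{r'})U_{r'}-U_r(\D_r-\D_{r'})J_{r'}.\]
If $Y=\emptyset$, the resolvents also act on negative Sobolev spaces by duality. So in both cases a telescoping sum shows that $U_r^n$ is differentiable as a map $L^2\to H^{m+1}$, with derivative $\sum_{j+k=n-1}U^j\dot UU^k$, where $\dot U=-J\dot\D U-U\dot\D J$. Using Lemma \ref{lem:cyc} we move factors from the left to the right, one at a time. The remaining product always gains at least $m+1$ derivatives. Uniformly in $r$ we get
\begin{align*}
\tfrac d{dr}\Str(\phi U^n)&\approx-n\Str(\phi J\dot\D U^n)-n\Str(\phi U\dot\D JU^{n-1})\\
&\approx n\Str(\phi\dot\D U^nJ)-n\Str(\phi\dot\D JU^n)=0.\qedhere
\end{align*}
\end{proof}

\section{Symbols and uniform $K$-theory}

A \emph{Dirac operator} will always be the operator of a Clifford module with a Clifford connection. On $M$ the module is graded, and we mean the part from $E^+$ to $E^-$. It is of product type when $E^\pm$ are identified by Clifford multiplication with $dt$.

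\subsection{The index form}

Choose a smooth symbol $p$ which represents the principal symbol of $P$ and equals $i\nu+a(\zeta)$ over $Y$, and near $Y$ if $P$ is of product type. Let $L=\left(\begin{smallmatrix}0&p^*\\p&0\end{smallmatrix}\right)$ and let $\pi\colon T^*M\to M$ be the projection. Quillen's Chern character form $\ch(p)$ is $\str\exp(-(\pi^*\nabla+L)^2)$, with the usual powers of $2\pi i$. We define $\ind(P)$ as the top degree part of
\[\hat A(TM)^2\wedge\pi_!\ch(p),\]
where $T^*M$ is oriented as in the Atiyah--Singer formula. It is a density which does not depend on the orientation of $M$, and we identify it with a function. It is additive, and multiplicative for external products. We need two further properties.

\begin{itemize}
\item[(I1)] The function $\ind(P)$ is bounded. A homotopy of $(p,\nabla)$ with uniform bounds, which is constant over $Y$, changes $\int_M\phi\,\ind(P)$ by $O(\bd)$. Here it suffices that $L^2\ge C^{-1}|\zeta|^2-C$ and that the derivatives of $L$ are polynomially bounded in the covector $\zeta$.

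Indeed, the Volterra series of the exponential is finite and its terms have uniform Gaussian decay. So the form changes by $d\omega$, where the transgression form $\omega$ is bounded and pulls back to zero on $Y$. Now use Stokes' theorem.

\item[(I2)] For a Dirac operator, $\ind(P)$ is the locally uniform limit of the heat supertrace on $\hat M$ as the time tends to $0$. For even $m$ both equal the top degree part of $\hat A(TM)\ch(E/S)$, by the Mathai--Quillen formula \cite{MQ} and the local index theorem \cite[Theorem 4.1]{BGV}. For odd $m$ both vanish. The antipodal map preserves $\ch(p)$ and reverses the orientation of the fibres, and the volume element is an odd symmetry of the operator.
\end{itemize}

\subsection{The Thom isomorphism}

Let $uM$ be the spectrum of the algebra of bounded, uniformly continuous functions. It is a compact Hausdorff space containing $uY$. The algebra $C_b^\infty(M)$ is dense in $C(uM)$ and closed under holomorphic functional calculus, and bundles of bounded geometry correspond to bundles over $uM$ \cite[Section 4.2]{En1}. Let $V$ be the extension of $T^*M$ to $uM$.

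By a \emph{symbol} we now mean an isomorphism, over the sphere bundle of $V$, between bundles pulled back from the base. We write $\simeq$ for homotopy after unitary bundle isomorphisms, and $1_W$ for the identity of a bundle $W$. Two symbols have the same class in $K(V)$ if and only if $\sigma\oplus1_W\simeq\sigma'\oplus1_{W'}$ for some $W,W'$.

By approximation, all isomorphisms may be taken of class $C_b^\infty$ on $M$, and all homotopies may be taken polygonal with $C_b^\infty$-vertices. A graded Clifford module over $uM$ is cut out of a free one by a projection, which we may choose of class $C_b^\infty$ and constant along the collar. The compressed connection makes it the module of a Dirac operator. The same applies over $uY$.

\begin{thm}[{Karoubi \cite[Chapter IV, \S\S5--6]{Ka}}]\label{thm:karoubi}
Let $V$ be an oriented Euclidean bundle of even rank over a compact Hausdorff space. Clifford multiplication induces an isomorphism from the Grothendieck group of graded complex Clifford modules over $V$, modulo the modules $F\oplus F^{\mathrm{op}}$, onto $K(V)$.
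\end{thm}

\begin{lem}\label{lem:sym}
Let $P$ be of product type and let $A$ be a Dirac operator. After adding a Dirac operator on $M$ to $P$, there is a unitary $C_b^\infty$-automorphism $v$ of $E_Y$ with $vav^{-1}=-a$.
\end{lem}

\begin{proof}
For odd $m$ take the volume element of $Y$. For even $m$, restrict $p$ to a large sphere bundle and choose a graded module $F$ over $uM$ with class $-[p]$. Over $uY$ the module $E\oplus F$ has class zero. By Theorem \ref{thm:karoubi},
\[E\oplus F\oplus F_1\oplus F_1^{\mathrm{op}}\cong F_2\oplus F_2^{\mathrm{op}}\]
for some modules $F_1,F_2$ over $uY$. After enlarging both we may assume that $F_1$ is free, so that it extends over $M$. Add the Dirac operator of $F\oplus F_1\oplus F_1^{\mathrm{op}}$ to $P$. The module over $Y$ is now isomorphic to its opposite. This is the claim, since passing to the opposite replaces $a$ by $-a$.
\end{proof}

Let $\Omega$ be the complexified exterior algebra of $V$. We regard $D_\Omega=d+d^*$ as a Dirac operator with $E^+=E^-=\Omega$. Its symbol $\sigma_\Omega$ is self-adjoint, so $\sigma_\Omega\otimes1_W\simeq1_{\Omega\otimes W}$ for every bundle $W$.

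\begin{lem}\label{lem:dirac}
Let $\sigma=i\nu+a(\zeta)$. There are $N\ge1$ and $k\ge0$ such that over $uY$ the symbol $\sigma^{\oplus N}\oplus\sigma_\Omega^{\oplus k}$ is homotopic to a Dirac symbol.
\end{lem}

\begin{proof}
A positive multiple of $[\sigma]$ is the class of a Dirac symbol $\sigma'$. For even $m$ this is Theorem \ref{thm:karoubi}. For odd $m$ the antipodal map fixes $[\sigma]$, because $\sigma$ is linear. It acts by $-1$ on $K(V)\otimes\mathbb Q$, by the Chern character and the cohomological Thom isomorphism. So $[\sigma]$ is torsion.

Thus $\sigma^{\oplus N}\oplus1_W\simeq\sigma'\oplus1_{W'}$. After adding a complement we may assume $W=\Omega^{\oplus k}$. The class of $\Omega$ has positive rank, so it is invertible in $K(uY)\otimes\mathbb Q$. After taking a multiple of both sides and adding copies of $\Omega$, we may therefore also assume $W'\cong\Omega\otimes W''$. Then $\sigma^{\oplus N}\oplus\sigma_\Omega^{\oplus k}\simeq\sigma'\oplus(\sigma_\Omega\otimes1_{W''})$.
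\end{proof}

\section{Index theorems for uniform boundary value problems}

\subsection{The corner value of a parametrix}

In this subsection $P$ is of product type. For a parametrix $Q$ we define
\[\alpha_Q=\tr\big((1-P^*Q^*)^*\big)-\tr(1-PQ),\]
which is the restriction to $M$ of $\tr(1-\hat Q\hat P)-\tr(1-\hat P\hat Q)$, and
\[I_Q(\phi)=\int_M\phi\,(\alpha_Q-\ind(P))+\int_Y\phi\,\tr(X_Q-g(A)).\]
No boundary condition enters this definition.

\begin{lem}\label{lem:I}
If $R$ is smoothing, then
\begin{equation}\label{eq:change}
I_{Q+R}(\phi)-I_Q(\phi)=\Tr([\phi,P]R)=O(\bd).
\end{equation}
So $I_P:=I_Q$ is well defined up to $O(\bd)$. It is additive under direct sums, and under gluing along parts of the boundary.
\end{lem}

\begin{proof}
Let $R$ be the compression of $\hat R$. For $\phi'\in C_c^\infty(\hat M)$ we have
\[\int\phi'\,\big(\tr(\hat P\hat R)-\tr(\hat R\hat P)\big)=\Tr([\phi',\hat P]\hat R).\]
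Take $\phi'=\phi\chi_j(t)$, where the $\chi_j$ are increasing functions converging to $1_{t>0}$. Then $[\phi',\hat P]=\chi_j[\phi,\hat P]-\phi\chi_j'$, and in the limit
\[\int_M\phi\,(\alpha_{Q+R}-\alpha_Q)=\Tr([\phi,P]R)-\int_Y\phi\,\tr R(0,0).\]
Since $X_{Q+R}=X_Q+R(0,0)$, this and Lemma \ref{lem:comm} prove \eqref{eq:change}.

Now cut a manifold along a hypersurface $\{t=0\}$ near which the operator is $\partial_t+A$. A parametrix compresses to parametrices of both sides, with the same function $\alpha$. On the side $t\le0$ we use the coordinate $-t$ and change the sign of the identification of $E^-$ with $E_Y$. The boundary operator is then $-A$, and by \eqref{eq:corner} the corner value is $1-X_Q$. As $g(-A)=1-g(A)$, the two boundary terms cancel.
\end{proof}

\begin{lem}\label{lem:heat}
We have
\[\Str(\phi e^{-\D^2})=\int_M\phi\,\ind(P)+I_P(\phi)-\int_Y\phi\,\tr\big(\Pi(1-X)-X(1-\Pi)\big)+O(\E(\phi)).\]
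\end{lem}

\begin{proof}
Let $\Gamma=P^*\int_0^1e^{-sPP^*}ds$, formed with the boundary conditions. Then $1-P\Gamma=e^{-PP^*}$ and $1-P^*\Gamma^*=e^{-P^*P}$. By \eqref{eq:rep}, $\Gamma-Q_2=R_2\Gamma-Q_2e^{-PP^*}$ is bounded $L^2\to H^k$ for all $k$, and so is $\Gamma^*-Q_1^*$. Hence $\Gamma=Q+S_T$ for a parametrix $Q$. From the kernel of $S_T$ we get
\[\str e^{-\D^2}=\alpha_Q+(\psi^2)'(t)\,\tr W_t,\qquad W_t=e^{-tA}Te^{tA}.\]
The operators $W_t$ are smoothing, uniformly for $t>0$ in the support of $\psi'$. Let $h$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Then $h(A)W_t=W_t$ and $W_th(A)=0$. So $\Tr(\phi W_t)=\Tr([\phi,h(A)]W_t)=O(\bd)$ by Lemma \ref{lem:comm}.

It remains to compute the trace of the smoothing operator $\rho=X_Q-g(A)$. The corner value of $\Gamma$ is $X_Q+T=X+\rho$. We have $\Pi\gamma\Gamma=0$ and $(1-\Pi)\gamma\Gamma^*=0$, and by \eqref{eq:corner} these equations give at the corner
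\[\Pi(X+\rho-1)=0,\qquad(X+\rho)(1-\Pi)=0.\]
Therefore
\[\rho=\Pi\rho+\rho(1-\Pi)+[\rho,\Pi]=\Pi(1-X)-X(1-\Pi)+[\rho,\Pi].\]
Finally $\Tr(\phi[\rho,\Pi])=\Tr([\Pi,\phi]\rho)=O(\|[\Pi,\phi]\|_*)$.
\end{proof}

\subsection{The local index formula}

Under bounded geometry the short time expansions of the heat kernel of a Dirac operator, and of its derivatives, hold uniformly; see \cite[Section 2]{Roe}. Let $A$ be a Dirac operator for the given connection on $E_Y$. If $\dim Y$ is odd, then $\tr(Ae^{-sA^2})=O(s^{1/2})$ by Bismut and Freed \cite[Theorem 2.4]{BF}. If $\dim Y$ is even, this function vanishes, since the volume element anticommutes with $A$. So we get a bounded function
\begin{equation}\label{eq:kappa}
\kappa_A=\frac1{2\sqrt\pi}\int_0^1s^{-1/2}\tr(Ae^{-sA^2})\,ds.
\end{equation}

\begin{prop}\label{prop:I}
For every $A$ there is a bounded function $\kappa_A$ on $Y$, constructed from $A$ and the connection on $E_Y$ alone, such that
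\[I_P(\phi)=-\int_Y\phi\,\kappa_A+O(\bd)\]
for every $M$ and every $P$ of product type with boundary operator $A$. If $A$ is a Dirac operator, then $\kappa_A$ is given by \eqref{eq:kappa}.
\end{prop}

\begin{proof}
In this proof $\approx$ means equality up to $O(\bd)$.

\emph{Step 1: $P$ is a Dirac operator.} Let $R_u$ be the compression of $\hat P^*e^{-u\hat P\hat P^*}$. Then $Q_s=\int_0^sR_u\,du$ is a parametrix, and $\alpha_{Q_s}$ is the heat supertrace of $\hat M$ at time $s$. On $Y\times\R$ the corresponding operator is convolution with
\[\int_0^s(-\partial_t+A)\,e^{-uA^2}(4\pi u)^{-1/2}e^{-t^2/4u}\,du.\]
As $t\downarrow0$ the term with $-\partial_t$ tends to $\frac12$, so the corner value is $g(\sqrt sA)$. Near $Y$ the heat kernels of $\hat M$ and $Y\times\R$ agree up to $O(u^\infty)$, with all derivatives. Hence $\tr(X_{Q_s}-g(A))\to-\kappa_A$ locally uniformly as $s\to0$. Together with (I2) this gives $I_{Q_s}(\phi)\to-\int_Y\phi\,\kappa_A$ for each fixed $\phi$.

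We must control the error in this limit. By \eqref{eq:change},
\[I_{Q_1}(\phi)-I_{Q_s}(\phi)=\int_Md\phi\Big(\int_s^1j_u\,du\Big),\]
where the vector field $j_u$ is the contraction of $R_u(x,x)$ with Clifford multiplication. By the heat expansion, $\int_s^1j_u\,du$ is the sum of a bounded vector field $Z$, finitely many terms proportional to negative powers of $s$ or to $\log s$, and a term $o(1)$. Since the left hand side converges, the divergent terms contribute zero. Thus $I_{Q_1}(\phi)+\int_Y\phi\,\kappa_A=\int_Md\phi(Z)\approx0$.

\emph{Step 2: $Y=\emptyset$.} By Lemma \ref{lem:heat} we have $I_P(\phi)\approx\Str(\phi e^{-\D^2})-\int\phi\,\ind(P)$. By Proposition \ref{prop:hom} and (I1) this is unchanged along linear paths of elliptic operators of finite propagation. We fix a linear quantization of symbols by such operators.

The symbol $p$ need not be classical. For $|\zeta|\ge R$, with $R$ large, write
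\[p(\zeta)=|\zeta|\,b\big(\zeta/|\zeta|,\log(|\zeta|/R)\big).\]
Then $b$ and $b^{-1}$ are of class $C_b^\infty$ on $S^*M\times[0,\infty)$. Replace $b(\omega,x)$ by $b(\omega,rx)$, $0\le r\le1$, and cut off in $|\zeta|\le2R$. These symbols are uniformly elliptic, bounded in order one, and $C^1$ in $r$ as symbols of order two. By the second case of Proposition \ref{prop:hom}, and by (I1), we may therefore assume that $p$ is homogeneous.

Let $m$ be even. By Theorem \ref{thm:karoubi}, $p\oplus1_W\simeq\sigma'\oplus1_{W'}$ for a Dirac symbol $\sigma'$. A symbol $1_W$ is realized by a symmetric operator with symbol $(1+|\zeta|^2)^{1/2}$, whose heat supertrace and index form both vanish. So $I_P\approx0$ by Step 1.

Let $m$ be odd. Take an elliptic operator of order one and index one on $S^1$, and let $\D'$ be its external product with $\D$ on $M\times S^1$. The square of $\D'$ is the sum of the squares of the factors. Hence $\D'$ is regular, and its heat supertrace and its index form integrate along $S^1$ to those of $P$. The operator $\D'$ is not pseudodifferential. As in \cite[Section 5]{AS}, we cut off the local symbols of each factor in an $\varepsilon$-cone around the covectors of the other factor. Using the same cut-off in all charts and symmetrizing, we get odd uniform pseudodifferential operators $\D'_\varepsilon$ of finite propagation with
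\[\|(\D'-\D'_\varepsilon)u\|_{H^k}\le C_k\varepsilon\|u\|_{H^{k+1}}+C_{k,\varepsilon}\|u\|_{H^k}.\]
For small $\varepsilon$ the linear path from $\D'$ to $\D'_\varepsilon$ is regular, by the continuity method, and its symbols satisfy the bounds in (I1). The even-dimensional case, applied to $\D'_\varepsilon$, gives $I_P\approx0$.

\emph{Step 3: $A$ is a Dirac operator.} By Step 1 we may add a Dirac operator to $P$, so we may assume that there is a unitary $v$ as in Lemma \ref{lem:sym}. Then $A$ and $-vAv^{-1}$ belong to the same Clifford multiplication. Interpolating their connections gives a Dirac operator $P_C=\partial_t+A_t$ on $C=Y\times[-1,0]$, with $A_t=A$ near $t=0$ and $A_t=-vAv^{-1}$ near $t=-1$. In the coordinate $t'=-1-t$ it equals $-v(\partial_{t'}+A)v^{-1}$ near $t=-1$.

So we can attach a copy of $(M,P)$ to each end of $C$ and obtain an oriented manifold without boundary. We use $\phi$ on both copies and $\phi|_Y$ on $C$, which changes $\bd$ by at most a constant factor. By Step 2 and Lemma \ref{lem:I}, $2I_P+I_{P_C}\approx0$. Both boundary operators of $P_C$ are isomorphic to $-A$, and $\kappa_{-A}=-\kappa_A$. Hence $I_{P_C}(\phi)\approx2\int_Y\phi\,\kappa_A$ by Step 1, and the claim follows.

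\emph{Step 4: the general case.} Let $A_\Omega$ be the boundary operator of $D_\Omega$. We quantize the homotopy of Lemma \ref{lem:dirac} over $C=Y\times[-1,0]$ and interpolate the connections. This gives an elliptic operator $P_C$ of product type, which is $\partial_t+(A^{\oplus N}\oplus A_\Omega^{\oplus k})$ near $t=0$ and $\partial_t+A'$ near $t=-1$, where $A'$ is a Dirac operator. Fix a parametrix of $P_C$. Integration over $t$ gives a bounded function $d_C$ on $Y$ such that $I_{P_C}(\phi)=\int_Y\phi\,d_C$ whenever $\phi$ is independent of $t$. We define
\[\kappa_A=\tfrac1N\big(\kappa_{A'}-k\kappa_{A_\Omega}+d_C\big).\]
This uses only data on $Y$. Now glue $P_C$ to $P^{\oplus N}\oplus D_\Omega^{\oplus k}$. By Step 3 and Lemma \ref{lem:I},
\[NI_P(\phi)+kI_{D_\Omega}(\phi)+I_{P_C}(\phi)\approx-\int_Y\phi\,\kappa_{A'},\]
and Step 1 for $D_\Omega$ finishes the proof.
\end{proof}

\begin{defn}[The $\eta$-density]
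We set
\[\xi(A,\Pi)=\kappa_A+\tr\big(\Pi(1-X)-X(1-\Pi)\big).\]
In particular $\xi(A,\Pi_\lambda)=\kappa_A+\tr(\Pi_\lambda-g(A))$.
\end{defn}

\begin{thm}[Local index formula]\label{thm:local}
Let $(P,\Pi)$ be a uniform boundary value problem on $M$, and let $f$ be an even Schwartz function with $f(0)=1$. Then there is a constant $C$ such that for all cut-off functions $\phi$
\[\Big|\int_M\phi\,\str f(\D)-\int_M\phi\,\ind(P)+\int_Y\phi\,\xi(A,\Pi)\Big|\le C\,\E(\phi).\]
\end{thm}

\begin{proof}
Proposition \ref{prop:hom} and (I1), applied to the path \eqref{eq:path}, reduce the claim to operators of product type and $f(x)=e^{-x^2}$. For these it follows from Lemma \ref{lem:heat} and Proposition \ref{prop:I}.
\end{proof}

A bounded function $F$ on $M$ or on $Y$ defines a class $[F]$ in the uniformly finite homology of Block and Weinberger \cite{BW}, represented by $j\mapsto\int\rho_jF$.

\begin{cor}\label{cor:uf}
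Let $P_{-\infty}=0$. Assume that $\Pi$ is a uniform pseudodifferential operator of finite propagation, or that $\Pi=\Pi_\lambda$ and $A$ has no spectrum in some interval $(\lambda-\varepsilon,\lambda)$. Then
\[[\str f(\D)]=[\ind(P)]-[\xi(A,\Pi)]\in H_0^{\mathrm{uf}}(M;\C).\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:comm} we have $\E(\phi)=O(\bd)$. A bounded $0$-chain is a boundary if and only if, for some $r$, its sums over finite sets $S$ are $O(\#\partial_rS)$; see \cite[Theorem 7.6]{Wh1}, or use the Hahn--Banach theorem for complex coefficients. Now apply Theorem \ref{thm:local} to the functions $\phi_S$.
\end{proof}

\subsection{The index on amenable manifolds}

A \emph{F{\o}lner sequence} consists of compact sets $M_i\subset M$ with $\vol B_r(\partial M_i)/\vol M_i\to0$ for all $r$. Here $\partial M_i$ is the frontier of $M_i$ as a subset of $M$. So $Y\cap M_i$ may have volume comparable to that of $M_i$. Let $\tau$ be the limit along a free ultrafilter. For a bounded function $F$ on $M$, respectively on $Y$, we put
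\[\theta(F)=\tau\Big(\frac1{\vol M_i}\int_{M_i}F\Big),\qquad\text{respectively}\qquad\theta(F)=\tau\Big(\frac1{\vol M_i}\int_{Y\cap M_i}F\Big).\]
For smoothing $W$ we write $\theta(W)=\theta(\tr W)$.

The \emph{density of states} of $A$ is the Radon measure $\mu$ with $\int h\,d\mu=\theta(h(A))$ for $h\in C_c(\R)$. By the Sobolev embedding, $\sup_Y\tr1_{[-R,R]}(A)$ grows polynomially in $R$. So this equation extends to continuous, rapidly decreasing $h$. By positivity it still holds if $h$ has a jump at a point which is not an atom of $\mu$.

\begin{defn}
We set $h_\theta(A)=\mu(\{0\})=\lim_{s\to\infty}\theta(e^{-sA^2})$ and
\[\eta_\theta(A)=2\theta(\kappa_A)+\frac1{\sqrt\pi}\int_1^\infty s^{-1/2}\,\theta(Ae^{-sA^2})\,ds.\]
We call $\lambda\in\R$ \emph{admissible} if at least one of $\theta(1_{[\lambda-\varepsilon,\lambda)}(A))$ and $\theta(1_{[\lambda,\lambda+\varepsilon)}(A))$ tends to $0$ as $\varepsilon\downarrow0$.
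\end{defn}

The integral converges absolutely, because $\int_1^\infty s^{-1/2}|x|e^{-sx^2}ds$ is bounded and rapidly decreasing in $x$. Every point which is not an atom of $\mu$ is admissible, so there are only countably many exceptions.

\begin{lem}\label{lem:folner}
\begin{enumerate}
\item Let $S$ be a quasilocal smoothing operator on $M$ or $Y$. For every $\varepsilon>0$ we have $\|[S,\phi]\|_1\le C_\varepsilon\bd+\varepsilon|\phi|$.
\item Let $0<\varepsilon\le1$, let $\Delta$ be $[\lambda-\varepsilon,\lambda)$ or $[\lambda,\lambda+\varepsilon)$, and let $Y_\phi$ be the $1$-neighbourhood of $Y\cap\supp\phi$ in $Y$. Then, with $C$ independent of $\varepsilon$,
\[\|[\Pi_\lambda,\phi]\|_*\le C\varepsilon^{-1}\bd+C\Big(|\phi|\int_{Y_\phi}\tr1_\Delta(A)\Big)^{1/2}.\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cover $\supp\phi$ with bounded multiplicity by $O(|\phi|)$ unit balls $B$. Then $\|[S,\phi]\|_1\le\sum_B(\|1_B[S,\phi]\|_1+\|[S,\phi]1_B\|_1)$, and the terms are uniformly bounded by \eqref{eq:trace}. For all but $C_R\bd$ of the balls, $\phi$ is constant on the $R$-neighbourhood of $B$. By \eqref{eq:trace} and quasilocality, the terms of such balls tend to zero uniformly as $R\to\infty$.

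(2) Write $1_{[\lambda,\infty)}=h+r$, where $h$ is a smooth step function of width $\varepsilon$ and $|r|\le1_\Delta$. By Lemma \ref{lem:comm}, $h(A)$ contributes the first term. Choose a Schwartz function $\chi$ without zeros in $[\lambda-1,\lambda+1]$, whose Fourier transform has such small support that $\chi(A)$ has propagation less than $1$. Then $\phi\,r(A)=\phi\chi(A)\cdot1_{Y_\phi}(r/\chi)(A)$. The squared Hilbert--Schmidt norms of the two factors are $O(|\phi|)$ and $O(\int_{Y_\phi}\tr1_\Delta(A))$. This bounds the trace norm of $\phi\,r(A)$ and of its adjoint.
\end{proof}

\begin{thm}[Index theorem for amenable manifolds with boundary]\label{thm:global}
Let $(P,\Pi)$ be a uniform boundary value problem with $P_{-\infty}$ quasilocal, and let $\theta$ be the mean of a F{\o}lner sequence. Assume that $\Pi$ is a uniform pseudodifferential operator, or that $\Pi=\Pi_\lambda$ with $\lambda$ admissible. Then $\ind_\theta(P,\Pi):=\theta(\str f(\D))$ is the same for all even Schwartz functions $f$ with $f(0)=1$, and
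\[\ind_\theta(P,\Pi)=\theta(\ind(P))-\theta(\xi(A,\Pi)).\]
For every $A$, the limit through admissible $\lambda$ satisfies
\begin{equation}\label{eq:aps}
\lim_{\lambda\uparrow0}\ind_\theta(P,\Pi_\lambda)=\theta(\ind(P))-\frac{\eta_\theta(A)+h_\theta(A)}2.
\end{equation}
If $\theta(1_{[-\varepsilon,0)}(A))\to0$ as $\varepsilon\downarrow0$, then this limit equals $\ind_\theta(P,\Pi_0)$.
\end{thm}

\begin{proof}
Let $\phi_i$ be the sum of all $\rho_j$ whose support meets $M_i$. It differs from $1_{M_i}$ only within a fixed distance of $\partial M_i$. So $\theta$ may be computed with the $\phi_i$, and we have $|\partial\phi_i|=o(\vol M_i)$ and $|\phi_i|=O(\vol M_i)$. Apply Lemmas \ref{lem:comm} and \ref{lem:folner}, taking first the limit $\tau$ and then $\varepsilon\to0$. This gives $\tau(\E(\phi_i)/\vol M_i)=0$, and the first formula follows from Theorem \ref{thm:local}.

If $\lambda$ is not an atom of $\mu$, then $\theta(\xi(A,\Pi_\lambda))=\theta(\kappa_A)+\int(1_{[\lambda,\infty)}-g)\,d\mu$. Moreover
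\[1_{[0,\infty)}(x)-g(x)=\frac121_{\{0\}}(x)+\frac1{2\sqrt\pi}\int_1^\infty s^{-1/2}xe^{-sx^2}ds.\]
Dominated convergence gives \eqref{eq:aps} along such $\lambda$. For all $\lambda<0$ the difference
\[\theta(\xi(A,\Pi_\lambda))-\theta(\xi(A,\Pi_0))=\theta(1_{[\lambda,0)}(A))\]
is monotone in $\lambda$. This gives \eqref{eq:aps} along all admissible $\lambda$, and the last claim.
\end{proof}

\begin{rem}
If the data are lifted to an amenable Galois covering of a compact manifold, then $\tr1_{[-\varepsilon,0)}(A)$ is periodic and decreases pointwise to $0$. So the last hypothesis holds, and for Dirac operators we recover the formula of \cite{Ra} for such coverings.
\end{rem}

\subsection{Failure at an exceptional cut}

We now show that admissibility cannot be dropped. The boundary operator will be injective and still have non-zero Roe index. We use the description of zero modes by Aharonov and Casher \cite{AC}.

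Let $R_j=2^{3^j}$. Choose a radial function $\beta\in C_b^\infty(\R^2;[-1,1])$ with $\beta=(-1)^j$ for $R_{j-1}+1\le|z|\le R_j$. The radial function $\Psi(r)=\int_0^rx\beta(x)\log(r/x)\,dx$ satisfies $4\partial_z\partial_{\bar z}\Psi=\beta$ and
\begin{equation}\label{eq:Psi}
\Psi(r)=(-1)^jr^2/4+O(R_j^{2/3}\log R_j)\qquad\text{for }R_j/2\le r\le R_j.
\end{equation}
Put
\[B=-2i\,e^{-\Psi}\partial_{\bar z}\,e^{\Psi},\qquad A_\beta=\begin{pmatrix}0&B^*\\B&0\end{pmatrix},\qquad e_1=\begin{pmatrix}1&0\\0&0\end{pmatrix}.\]
Then $A_\beta$ is the Dirac operator twisted by a line bundle with magnetic field $\beta$, and this bundle has bounded geometry. On $M=\R^2\times[0,1]$ we consider
\[P_w=\partial_t+A_\beta+w(t)e_1,\qquad w\in C_c^\infty((0,1);\C).\]
Its boundary operator is $A=A_\beta\oplus(-A_\beta)$. We impose the condition $\Pi_0$ and use the F{\o}lner sequence $M_j=\{|z|\le R_{2j}\}\times[0,1]$.

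\begin{thm}\label{thm:counter}
For every real $c$ with $|c|<1/2\pi$ there is a function $w$ such that $\theta(\str e^{-s\D^2})$ tends to $0$ as $s\to0$ and to $c$ as $s\to\infty$. So this mean can depend on $s$, and its limit at infinity is not determined by the principal symbol, the boundary condition and the operator near the boundary.
\end{thm}

\begin{proof}
The solutions of $Bu=0$ and $B^*u=0$ are $Fe^{-\Psi}$ and $\bar Fe^{\Psi}$, with $F$ entire. The mean of $|F|^2$ over a circle is non-decreasing in the radius. So by \eqref{eq:Psi} no non-zero solution lies in $L^2$. Hence $B=\Phi|B|$ with $\Phi$ unitary. On the other hand $\theta(\beta)=1$, and Roe's theorem on $\R^2$ gives
\begin{equation}\label{eq:roe}
\theta(h(|B|))-\theta(h(|B^*|))=h(0)/2\pi
\end{equation}
for even Schwartz functions $h$. By approximation this holds for all continuous, rapidly decreasing $h$.

Conjugation by $1\oplus\Phi$ fixes $e_1$ and turns $A_\beta$ into $|B|\sigma$, where $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. As $|B|$ is injective, the two boundary projections become $\frac12(1\pm\sigma)$. So our problem is the direct integral, over the spectrum of $|B|$, of the operators
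\[L_x=\partial_t+x\sigma+we_1,\qquad u(0)\in\C\,(1,-1),\quad u(1)\in\C\,(1,1)\]
on $L^2([0,1];\C^2)$. They have index zero. Put
\[h_s(x)=\Tr\big(e_1(e^{-sL_x^*L_x}-e^{-sL_xL_x^*})\big).\]
By the McKean--Singer formula for $L_x$, replacing $e_1$ by $1-e_1$ gives $-h_s(x)$. The function $h_s$ is continuous on $[0,\infty)$. It decreases rapidly, since $w$ is bounded and for $w=0$ we have $\|L_xu\|^2\ge\|u'\|^2+x^2\|u\|^2$, and likewise for $L_x^*$. Since $\Phi h_s(|B|)\Phi^*=h_s(|B^*|)$, we obtain
\[\int_0^1\str e^{-s\D^2}\,dt=\tr h_s(|B|)-\tr h_s(|B^*|).\]
So $\theta(\str e^{-s\D^2})=h_s(0)/2\pi$ by \eqref{eq:roe}.

Let $s\to0$. Up to $O(s^{1/2})$, the diagonal of each of the two heat kernels of $L_0$ is $(4\pi s)^{-1/2}$ plus the reflection terms of the end points. The latter are multiples of $\sigma$, and $\tr(e_1\sigma)=0$. Hence $h_s(0)\to0$.

Now let $W(t)=\int_0^tw$ and suppose $W(1)=i\pi$. Then $\ker L_0$ is spanned by $(e^{-W},-1)$, and $\ker L_0^*$ by $(e^{\overline W},1)$. With $c_\pm=\int_0^1e^{\pm2\operatorname{Re}W}dt$ we get
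\[\lim_{s\to\infty}h_s(0)=\frac{c_-}{1+c_-}-\frac{c_+}{1+c_+}.\]
Here $\operatorname{Re}W$ is an arbitrary real function in $C_c^\infty(0,1)$. If it is very negative, respectively very positive, on most of the interval, then the limit is close to $1$, respectively $-1$. By continuity it takes every value in $(-1,1)$.
\end{proof}

\section{Final remarks and open questions}

Theorem \ref{thm:local} concerns the top degree of the index form. This is the part which enters Roe's theorem, and the lower degrees of Engel's local theorem are not treated here. Our operators also have order one, and a symmetric boundary operator as in \cite{APS}.

\begin{question}
Does Theorem \ref{thm:local} extend to a uniform version of Boutet de Monvel's calculus, with spectral boundary conditions?
\end{question}

If $A$ is not a Dirac operator, the integral \eqref{eq:kappa} may diverge, and we defined $\kappa_A$ by a transgression to a Dirac operator instead.

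\begin{question}
Can $\kappa_A$ be chosen as the finite part of \eqref{eq:kappa} plus an explicit local expression in the coefficients of $A$?
\end{question}

\end{document}
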